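\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\title[Manifolds with split Atiyah bundle]{The structure of rationally connected manifolds with split Atiyah bundle}
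\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a rationally connected manifold every splitting of the generalised Euler bundle comes, up to an automorphism of this bundle, from a tensor product decomposition of the Cox ring. The product theorem for split tangent bundles and Jaczewski's characterisation of toric manifolds are two extreme cases. We deduce that the Cox ring, finitely generated or not, has a unique factorisation, and that $\PP^n$ is the only projective manifold with an ample line bundle whose first jet bundle is decomposable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold and $\Lambda\subset\Pic X$ a free subgroup of finite rank $\rho$. The first Chern classes of the elements of $\Lambda$ define an extension
\begin{equation}\label{euler}
0\to \sO_X^{\oplus\rho}\to A\to T_X\to 0,
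\end{equation}
and we call $A$ the Atiyah bundle of $\Lambda$. For $\Lambda=0$ it is the tangent bundle, and for $\Lambda=\Pic X$ we get the generalised Euler sequence. In two situations it is known what a splitting of $A$ means for $X$.

The first one is the subject of Beauville's conjecture \cite{Bea00}, which was recently proved for two integrable direct factors \cite{OAI26a}. H\"oring showed that a rationally connected manifold with split tangent bundle is a product as soon as one direct factor is integrable \cite{H07}, and conjectured that this always happens \cite[Conj.~1.2]{H08}. After results in small rank \cite{CP02,H08} and for varieties of Fano type \cite{H26}, the conjecture was established in \cite{OAI26b}.

\begin{theorem}[\cite{H07,OAI26b}]\label{thmproduct}
If $X$ is rationally connected and $T_X=E_1\oplus E_2$, then $X\simeq X_1\times X_2$ with $E_i=p_i^*T_{X_i}$.
\end{theorem}

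The second one is a theorem of Jaczewski, in the form given by K\k{e}dzierski and Wi\'sniewski.

\begin{theorem}[\cite{Ja94,KW15}]\label{thmtoric}
Suppose that $H^1(X,\sO_X)=H^2(X,\sO_X)=0$. If the generalised Euler bundle of $X$ is a direct sum of line bundles, then $X$ is toric.
\end{theorem}

It is observed in \cite{KW15} that the two problems belong together, but the proofs have nothing in common. Our aim is to describe all the splittings of $A$ on a rationally connected manifold. The object that decomposes is the $\Lambda$-graded ring
\[
R=\bigoplus_{L\in\Lambda}H^0(X,L),
\]
on which the sections of $A$ act as derivations. We say that $\Lambda$ is \emph{admissible} if it contains an ample class and $\Pic X/\Lambda$ is torsion-free. The second condition is a normalisation, since saturating $\Lambda$ does not change $A$. The main example is $\Lambda=\Pic X$, where $R$ is the Cox ring. We never suppose that $R$ is finitely generated.

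\begin{theorem}\label{thmmain}
Let $X$ be a rationally connected manifold, let $\Lambda$ be admissible, and suppose that $A=V_1\oplus\dots\oplus V_k$. Then there are graded subalgebras $R_i\subset R$ such that
\[
R=R_1\otimes_\C\dots\otimes_\C R_k,
\]
and an automorphism $u$ of the vector bundle $A$ such that $u(V_i)$ consists of the derivations that annihilate $R_j$ for all $j\neq i$.

Conversely every decomposition of $R$ as a tensor product of graded subalgebras defines in this way a splitting of $A$.
\end{theorem}

Thus $A$ splits exactly when $X$ is a product twisted by a torus, namely the quotient of an open subset of $\Spec R_1\times\dots\times\Spec R_k$ by $\Hom(\Lambda,\C^*)$. Products, toric manifolds and projectivisations of sums of line bundles are all of this form. The automorphism $u$ is really needed: the analogue of H\"oring's conjecture for $A$ fails on the blow-up of $\PP^2$ in a point (Example \ref{exblowup}).

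The proof also controls the ambiguity of the decomposition, and gives an algebraic counterpart of de Rham's theorem. The role of the Euclidean factor is played by a polynomial ring.

\begin{theorem}\label{thmunique}
Let $X$ be a rationally connected manifold and let $\Lambda$ be admissible of rank $\rho$. Then $R$ is a tensor product of indecomposable graded algebras $R_1,\dots,R_k$. This decomposition is unique up to order and up to a graded automorphism of $R$, and the corresponding direct factors $V_i$ of $A$ are indecomposable. Moreover:
\begin{enumerate}
\item $V_i$ is a line bundle if and only if $R_i$ is a polynomial ring in one variable.
\item At most $\rho$ of the bundles $V_i$ have rank at least two.
\item A torus of dimension at least $k-\rho$ acts effectively on $X$.
\end{enumerate}
\end{theorem}

For $k=\dim X+\rho$ the last statement is Theorem \ref{thmtoric} for rationally connected manifolds. At the other extreme, if $\C^*$ does not act on $X$, every splitting of $A$ makes $X$ a product (Corollary \ref{corproduct}). Theorem \ref{thmproduct} is recovered in Section \ref{secunique}. Uniqueness of product decompositions for analytic germs was studied by Hauser and M\"uller \cite{HM90}; we do not use their results.

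In the last section we drop rational connectedness and take $\Lambda=\Z L$. Then $A^*\otimes L$ is the first jet bundle $J^1(L)$. Di Rocco and Sommese \cite{DS01} determined when a jet bundle is a direct sum of copies of one line bundle. For arbitrary splittings we obtain the following analogue of Gallot's theorem on reducible Riemannian cones \cite{Ga79}.

\begin{theorem}\label{thmjets}
Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n\geq1$. Then $J^1(L)$ is decomposable if and only if $X\simeq\PP^n$.
\end{theorem}

We borrow two tools from \cite{OAI26b}: the surface obtained by separating a curve into its two tangent directions, called there a tangent box, and the parallel transport on this surface. That paper builds its boxes on rational curves in a projective manifold. Our splitting lives on a quasi-affine variety, which contains no complete curve, and it need not be integrable. We therefore use affine lines that leave this variety along an orbit of the Euler vector field. Their behaviour at infinity forces the components of the Euler field to generate a torus (Section \ref{seceuler}). This torus provides the automorphism $u$ and compactifies the boxes. A bound on vanishing orders then replaces the usual study of the leaves (Section \ref{sectensor}). The method needs a complementary subbundle, and it says nothing about Touzet's conjecture on arbitrary regular foliations of rationally connected manifolds (cf.\ \cite{H26}).

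\section{Notation and basic results}\label{secbasic}

All varieties are defined over $\C$. For rational curves our reference is \cite{Kol96}, and for multisection rings it is \cite{ADHL}. A \emph{splitting} of a vector bundle is a direct sum decomposition into non-zero subbundles. A \emph{tensor decomposition} of $R$ is a family of graded subalgebras $R_i\neq\C$ such that the multiplication map $\bigotimes R_i\to R$ is bijective.

\begin{notation}
Let $X$ be a projective manifold and let $\Lambda\subset\Pic X$ be free of rank $\rho$ and contain an ample class. We set $\TT=\Hom(\Lambda,\C^*)$ and $\ft=\Lie\TT$. Let $\pi:P\to X$ be the principal $\TT$-bundle whose functions of weight $L\in\Lambda$ are the sections of $L$. Then $R=\sO(P)$ and $A=T_P/\TT$, and the trivial subbundle in \eqref{euler} is $\ft\otimes\sO_X$.

A splitting $A=\bigoplus V_i$ is the same as a $\TT$-invariant splitting $T_P=\bigoplus W_i$, where $W_i=\pi^*V_i$. We denote the projections by $e_i$. Finally $G$ is the identity component of the group of $\TT$-equivariant automorphisms of $P$.
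\end{notation}

\begin{lemma}\label{lembasic}
\begin{enumerate}
\item $P$ is an open subset of $\Spec R$, stable under all graded automorphisms of $R$.
\item $G$ is a linear algebraic group with Lie algebra $H^0(X,A)$, and it acts faithfully on $R$. The kernel of its action on $X$ is the central subgroup $\TT$.
\item If $X$ is rationally connected and $\Lambda$ is admissible, $P$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\in\Lambda$ be very ample. For $0\neq r\in H^0(X,L)$ the set $\{r\neq0\}\subset P$ is affine with ring $R_r$. These sets cover $P$, which gives (1).

Choose very ample generators $L_1,\dots,L_l$ of $\Lambda$. Then $P$ is a closed subvariety of $\prod (H^0(X,L_j)^*\setminus0)$. The equivariant automorphisms of $P$ form its stabiliser in $\prod GL(H^0(X,L_j)^*)$, and (2) follows.

In the situation of (3) the manifold $X$ is simply connected and $\Pic X=H^2(X,\Z)$. Since $\Lambda$ is a direct summand, the boundary map $\pi_2(X)=H_2(X,\Z)\to\pi_1(\TT)=\Hom(\Lambda,\Z)$ is onto.
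\end{proof}

\begin{lemma}\label{leminvariant}
Let $\HH$ be a torus acting on $X$, and let $V$ be an $\HH$-equivariant vector bundle. Every splitting of $V$ is mapped onto an $\HH$-invariant splitting by some automorphism of $V$.
\end{lemma}

\begin{proof}
Let $S\subset\Aut V$ be the torus that rescales the direct factors. Choose a maximal torus $S'$ of the linear algebraic group $\Aut V\rtimes\HH$ that contains $\HH$. Some conjugate of $S$ lies in $S'$. Write the conjugating element as $hu$ with $h\in\HH$ and $u\in\Aut V$. Then $uSu^{-1}\subset h^{-1}S'h=S'$. Hence $\HH$ centralises $uSu^{-1}$ and preserves its eigenbundles.
\end{proof}

From here to the end of Section \ref{secunique}, the manifold $X$ is rationally connected and $\Lambda$ is admissible.

\begin{lemma}\label{lemcurve}
There exists $f:\PP^1\to X$ such that $f^*A$ is ample.
\end{lemma}

\begin{proof}
The classes of rational curves span $H_2(X,\C)$, by \cite[Thm.~1.3]{TZ14} and $h^{2,0}(X)=0$. Attach to a given rational curve many free curves, each passing through a very general point. A subcomb with at least one tooth can be smoothed \cite[II.7.9]{Kol96}. The smoothing sweeps out a subvariety containing a very general point, so its very general member is free \cite[II.3.11]{Kol96}. Thus the classes of free curves already span $H_2(X,\C)$.

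Choose free curves $C_1,\dots,C_m$ whose classes span, and a very free curve $C_0$ that meets all of them \cite[IV.3.9]{Kol96}. Let $g:C\to X$ be the comb with handle $C_0$ and teeth $C_j$. A section of $g^*A^*$ maps to a constant $\lambda\in\ft^*=\Lambda\otimes\C$, whose coboundary in $H^1(C,g^*\Omega_X)$ is zero. The image of this coboundary in $H^1(C_j,\Omega_{C_j})$ is, up to a non-zero factor, the degree $\lambda\cdot C_j$. So $\lambda=0$, and the section lies in $g^*\Omega_X$. It vanishes on $C_0$, which is very free. It then vanishes on each $C_j$, which is free and meets $C_0$. Hence $H^0(C,g^*A^*)=0$.

A comb with free components is smoothable \cite[II.7.6]{Kol96}. By semicontinuity a general smoothing $f$ satisfies $H^0(\PP^1,f^*A^*)=0$, so $f^*A$ is ample.
\end{proof}

\begin{notation}\label{notlines}
Fix a connected component of the smooth open subset of $\Hom(\PP^1,X)$ where $f^*A$ is ample. Let $\xi\in\Hom(\Lambda,\Z)$ be the map $L\mapsto\deg f^*L$. We consider $\xi$ as a one-parameter subgroup $t\mapsto t^\xi$ of $\TT$ and as a vector field on $P$, and call it the \emph{Euler field}.

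For $f$ in our component and $p\in\pi^{-1}(f(0))$, there is a unique algebraic lift $\gamma:\C\to P$ of $f|_\C$ with $\gamma(0)=p$. It satisfies
\begin{equation}\label{infinity}
\gamma(t)=t^{\xi}\,\gamma_\infty(1/t),
\end{equation}
where $\gamma_\infty:\C\to P$ is a lift of $t\mapsto f(1/t)$. Let $M$ be the manifold of all these lifts. Its tangent space at $\gamma$ is $H^0(\PP^1,f^*A)$, an extension of $H^0(\PP^1,f^*T_X)$ by $\ft$. Since $H^1(\PP^1,f^*A(-2))=0$, the maps
\begin{equation}\label{submersions}
\gamma\mapsto(\gamma(0),\gamma'(0))\in T_P,\qquad \gamma\mapsto\gamma_\infty(0)\in P
\end{equation}
are submersions.
\end{notation}

\begin{lemma}\label{lempositive}
If $0\neq L\in\Lambda$ and $H^0(X,L)\neq0$, then $\xi(L)>0$.
\end{lemma}

\begin{proof}
Take $0\neq r\in H^0(X,L)$ and $\gamma\in M$ with $r(\gamma(0))\neq0$. Then $\xi(L)\geq0$. In case of equality $r$ has no zero on the curve $f$. So $dr/r$ is a section of $f^*A^*$ that maps to $L\in\ft^*$, contradicting the ampleness of $f^*A$.
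\end{proof}

We end with the local form of the construction in \cite[\S2]{OAI26b}.

\begin{lemma}\label{lembox}
Let $T_P=W_1\oplus W_2$, and let $c:D\to P$ be a holomorphic map on an open set $D\subset\C$. There is a unique germ of holomorphic map $F(s,t)$ along the diagonal of $D\times D$ such that
\[
F(t,t)=c(t),\qquad \partial_sF\in W_1,\qquad\partial_tF\in W_2.
\]
If $c$ depends holomorphically on parameters, so does $F$.
\end{lemma}

\begin{proof}
In the coordinates $x=(s+t)/2$ and $y=(s-t)/2$ the two tangency conditions are equivalent to $\partial_yF=(e_1-e_2)\,\partial_xF$. The Cauchy--Kovalevskaya theorem applies.
\end{proof}

We call $F$ the \emph{box} of $c$. By uniqueness it is compatible with reparametrisations of $c$, and with automorphisms of $P$ that preserve the splitting.

\section{The Euler vector field}\label{seceuler}

A splitting of $A$ decomposes the Euler field into vector fields $\xi_i=e_i(\xi)$. If the splitting comes from a tensor decomposition, $\xi_i$ is the Euler field of the factor $R_i$ and defines a grading. We show that this remains true for an arbitrary splitting, integrable or not.

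\begin{proposition}\label{propeuler}
Let $A=V_1\oplus V_2$, let $L\in\Lambda$ and set $d=\xi(L)$. Then $\xi_1$ acts diagonalisably on $H^0(X,L)$, with eigenvalues in $\{0,1,\dots,d\}$.
\end{proposition}

\begin{proof}
Let $\gamma\in M$. By \eqref{infinity} the formula
\[
\Gamma(w,t)=w^\xi\gamma(t/w)=t^\xi\gamma_\infty(w/t)
\]
defines a morphism $\C^2\setminus0\to P$ such that $\Gamma(\lambda w,\lambda t)=\lambda^\xi\Gamma(w,t)$. Let $F(w;s,t)$ be the box of $t\mapsto\Gamma(w,t)$. It is holomorphic near $\{s=t\}\setminus0\subset\C^3$. Since $\TT$ preserves the splitting, we have
\[
F(\lambda w;\lambda s,\lambda t)=\lambda^\xi F(w;s,t).
\]
For $r\in H^0(X,L)$ consider the expansion
\[
r(F(w;s,t))=\sum_{j\geq0}h_j(w,t)(s-t)^j.
\]
The function $h_j$ is holomorphic on $\C^2\setminus0$ and homogeneous of degree $d-j$. By Hartogs' theorem it is zero for $j>d$. In particular $r(F(0;s,1))$ is a polynomial in $s$ of degree at most $d$.

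We now compute the box for $w=0$. The field $\xi_1$ is $\TT$-invariant, so it commutes with $\xi$, hence with $\xi_2=\xi-\xi_1$. Set $p=\gamma_\infty(0)$. Near $(1,1)$ the box of $t\mapsto t^\xi p$ is therefore
\[
F(0;e^\sigma,e^\tau)=\exp(\sigma\xi_1)\exp(\tau\xi_2)\,p.
\]
So $r(\exp(\sigma\xi_1)p)$ is a linear combination of $1,e^\sigma,\dots,e^{d\sigma}$. It follows that the function
\[
\xi_1(\xi_1-1)\cdots(\xi_1-d)\,r
\]
vanishes at $p$. By \eqref{submersions} the points $p$ fill an open subset of $P$, so this function is zero.
\end{proof}

Every maximal torus of $G$ contains the central torus $\TT$, and it acts on $X$ and on $A$.

\begin{corollary}\label{coreuler}
Let $\HH\subset G$ be a maximal torus, and let $A=V_1\oplus V_2$ be an $\HH$-invariant splitting. Then $\xi_1$ and $\xi_2$ generate one-parameter subgroups $\C^*\to\HH$.
\end{corollary}

\begin{proof}
The fields $\xi_i\in\Lie G$ are $\HH$-invariant. They are semisimple by Proposition \ref{propeuler}, so they lie in $\Lie\HH$ by maximality. Their eigenvalues on the faithful representation $R$ are integers.
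\end{proof}

The proposition does not make the splitting integrable.

\begin{example}\label{exblowup}
Let $X$ be the blow-up of $\PP^2$ in a point and $\Lambda=\Pic X$. Then $R=\C[x_0,x_1,y,z]$ with $\deg x_0=\deg x_1$ and $\deg z=\deg y+\deg x_0$. The subbundles
\[
W_1=\langle\partial_{x_0},\ \partial_{x_1},\ \partial_y+x_0\partial_z\rangle,\qquad W_2=\langle\partial_z\rangle
\]
define a splitting of $A$, and $[\partial_{x_0},\partial_y+x_0\partial_z]=\partial_z\notin W_1$. This splitting is not invariant under the diagonal torus.
\end{example}

\section{The tensor decomposition}\label{sectensor}

We fix a maximal torus $\HH\subset G$ and an $\HH$-invariant splitting $A=V_1\oplus V_2$. Let $\gamma\in M$ be a lift of $f$, and let $F$ and $F_\infty$ be the boxes of $\gamma$ and $\gamma_\infty$. We have
\begin{equation}\label{gluing}
F(s,t)=s^{\xi_1}t^{\xi_2}F_\infty(1/s,1/t)
\end{equation}
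near the diagonal of $\C^*\times\C^*$. Indeed the right hand side makes sense by Corollary \ref{coreuler}, and it restricts to $\gamma$ on the diagonal. It satisfies the tangency conditions because $\xi_i$ is a section of $W_i$ and $\HH$ preserves $W_i$.

Let $\Delta\subset\PP^1\times\PP^1$ be the diagonal, and let $p_1,p_2$ be the projections. Given an $\HH$-equivariant vector bundle $B$ on $P$, we glue $F^*B$ and $F_\infty^*B$ by the action of $s^{\xi_1}t^{\xi_2}$. This yields a vector bundle $B_\gamma$ on a neighbourhood of $\Delta$, and $(W_i)_\gamma|_\Delta=f^*V_i$. A section of $B$ that is an eigenvector for $\HH$, with weight $a$ under $\xi_1$ and $b$ under $\xi_2$, defines a section of $B_\gamma\otimes\sO(a,b)$.

We say that $B$ is \emph{adapted} if it has an $\HH$-invariant partial connection $\nabla$ in the directions of $W_2$ such that $\nabla_{\xi_2}$ is the Lie derivative along $\xi_2$. No flatness is required. For example $W_1$ is adapted, with $\nabla_wv=e_1[w,v]$.

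\begin{lemma}\label{lemtransport}
If $B$ is adapted, parallel transport gives an isomorphism $B_\gamma\simeq p_1^*(B_\gamma|_\Delta)$ near $\Delta$.
\end{lemma}

\begin{proof}
Since $\partial_tF$ and $\partial_tF_\infty$ lie in $W_2$, both $F^*B$ and $F_\infty^*B$ inherit a connection in the direction of $t$. We check that the gluing respects these connections.

Fix $s$, and let $\beta(t)$ be a parallel section along $t\mapsto F_\infty(1/s,1/t)$. The surface $(\lambda,t)\mapsto s^{\xi_1}\lambda^{\xi_2}F_\infty(1/s,1/t)$ is tangent to $W_2$ and carries the section $s^{\xi_1}\lambda^{\xi_2}\beta(t)$. This section is parallel in $t$, since $\nabla$ is $\HH$-invariant. It is parallel in $\lambda$, since $\nabla_{\xi_2}$ is the Lie derivative. So it is parallel along $\lambda=t$, as required.

Thus $B_\gamma$ has a connection relative to $p_1$. Take a neighbourhood of $\Delta$ that meets the $p_1$-fibres in discs, and transport from the diagonal.
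\end{proof}

\begin{lemma}\label{lemextension}
Let $E$ be a direct sum of line bundles on $\PP^1\times\PP^1$. Every holomorphic section of $E$ near $\Delta$ agrees near $\Delta$ with a global section.
\end{lemma}

\begin{proof}
For $m\gg0$ the K\"unneth formula gives $H^0(E(-m\Delta))=H^1(E(-m\Delta))=0$. So $H^0(E)\to H^0(E|_{m\Delta})$ is bijective for all large $m$. Hence one global section has the same Taylor expansion along $\Delta$ as the given section.
\end{proof}

\begin{proposition}\label{propintegrable}
If $A=V_1\oplus V_2$ is $\HH$-invariant, then $W_1$ and $W_2$ are integrable. Furthermore every $\HH$-invariant morphism $V_1\to V_2$ is zero.
\end{proposition}

\begin{proof}
Let $\theta:\bigwedge^jW_1\to W_2$ be an $\HH$-invariant morphism, with $j\geq1$. Apply Lemma \ref{lemtransport} to $W_1$ and, with the indices exchanged, to $W_2$. We see that $\theta$ defines a section of
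\[
p_1^*\Big(\bigwedge\nolimits^jf^*V_1^*\Big)\otimes p_2^*f^*V_2
\]
near $\Delta$, which extends to $\PP^1\times\PP^1$ by Lemma \ref{lemextension}. Since $f^*V_1$ is ample, this bundle has no non-zero global section. So $\theta$ vanishes at $\gamma(0)$ for every $\gamma\in M$, and $\theta=0$ by \eqref{submersions}.

The case $j=1$ is the second statement. The case $j=2$ applies to the tensor $v\wedge v'\mapsto e_2[v,v']$ and shows that $W_1$ is integrable. The argument for $W_2$ is symmetric.
\end{proof}

We now have product charts around every point of $P$. These are connected open sets $U_1\times U_2$ with coordinates $(x,y)$ such that $W_1=\langle\partial_x\rangle$ and $W_2=\langle\partial_y\rangle$. The next statement allows us to separate the variables globally, without any information on the leaves.

\begin{proposition}\label{propfinite}
Let $r\in R$ be an eigenvector for $\HH$. There is a finite-dimensional subspace $S\subset R$, annihilated by $W_1$, such that in every product chart all the functions $y\mapsto r(x_0,y)$ belong to $S$.
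\end{proposition}

\begin{proof}
Let $a$ and $b$ be the weights of $r$ under $\xi_1$ and $\xi_2$.

\smallskip
\emph{Step 1. The derivatives of $r$ are polynomial along the lines.} Let $J^m$ be the bundle of $m$-jets of functions along the leaves of $W_1$. In a product chart it is trivialised by the derivatives $\partial_x^\alpha$ with $|\alpha|\leq m$, and the transition matrices depend only on $x$. So differentiation in $y$ defines an $\HH$-invariant partial connection on $J^m$. The field $\xi_2$ is tangent to $W_2$ and preserves $W_1$, so it has the form $\sum c_j(y)\partial_{y_j}$. Hence $J^m$ is adapted.

The jet of $r$ is a section of $J^m$ of weights $(a,b)$. By Lemmas \ref{lemtransport} and \ref{lemextension}, for every $\gamma\in M$ it defines a global section of $p_1^*E\otimes\sO(a,b)$, where $E$ is a vector bundle on $\PP^1$. Take a product chart centred at $\gamma(0)$ and write $\gamma(t)=(x(t),y(t))$. Then $F(s,t)=(x(s),y(t))$, and the trivialisation of $J^m$ is parallel in $t$. Restricting our section to $s=0$, we find that
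\begin{equation}\label{polynomial}
t\longmapsto(\partial_x^\alpha r)(0,y(t))\quad\text{is a polynomial of degree at most }b
\end{equation}
for every multi-index $\alpha$.

\smallskip
\emph{Step 2. Finiteness at one point.} Fix a point $p=\gamma(0)$ with $\gamma\in M$, and a product chart centred at $p$. Let $g(y)$ be a non-zero linear combination of the germs $(\partial_x^\alpha r)(0,y)$. By \eqref{submersions} the tangent vectors of the members of $M$ starting at $p$ fill an open subset of $T_{P,p}$. So we can choose a member such that the leading form of $g$ does not vanish on $y'(0)$. The vanishing order of $g$ is then that of $g(y(t))$, which is at most $b$ by \eqref{polynomial}.

The span of the germs $(\partial_x^\alpha r)(0,y)$ thus injects into the space of $b$-jets, and has finite dimension. Consequently we can write near $p$
\begin{equation}\label{rank}
r(x,y)=\sum_{j=1}^Na_j(x)\,b_j(y).
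\end{equation}

\smallskip
\emph{Step 3. Analytic continuation.} Suppose that \eqref{rank} holds on a product chart contained in a larger one, and that $N$ is minimal. Then the $b_j$ form a basis of the span of the functions $r(x_0,\cdot)$, and the $a_j$ form a basis of the span of the functions $r(\cdot,y_0)$. So all these functions extend to the larger chart, and \eqref{rank} holds there by the identity theorem.

The set of points near which $r$ has the form \eqref{rank} is therefore open and closed, so it is $P$. Moreover the spans of the $b_j$ form a local system of holomorphic functions on $P$. Since $P$ is simply connected, this local system comes from a finite-dimensional space $S$ of global holomorphic functions.

The torus $\TT$ preserves the two foliations and the line $\C r$, so it acts on $S$. Hence $S$ is spanned by eigenvectors. These are holomorphic sections of line bundles $L\in\Lambda$, and they are algebraic since $X$ is projective. Thus $S\subset R$.
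\end{proof}

\begin{proposition}\label{proptensor}
Let $A=V_1\oplus\dots\oplus V_k$ be an $\HH$-invariant splitting. Let $R_i\subset R$ be the subalgebra of functions annihilated by $W_j$ for all $j\neq i$. Then $R=\bigotimes R_i$, and $W_i$ is the annihilator of the $R_j$ with $j\neq i$.
\end{proposition}

\begin{proof}
The algebras $R_i$ are $\HH$-stable, hence graded. By Proposition \ref{propintegrable} every bundle $\bigoplus_{j\neq i}W_j$ is integrable. So $P$ has charts $U_1\times\dots\times U_k$ with $W_i=T_{U_i}$. In such a chart the elements of $R_i$ are functions on $U_i$, so $\bigotimes R_i\to R$ is injective.

Let $r$ be an $\HH$-eigenvector. Apply Proposition \ref{propfinite} to the splitting $(\bigoplus_{j\neq i}V_j)\oplus V_i$. We obtain a finite-dimensional space $S_i\subset R_i$ that contains the restrictions of $r$ to all the slices parallel to $U_i$. Choose a basis $(b_{i,l})_l$ of $S_i$ and points $y_{i,l}\in U_i$ such that $b_{i,l}(y_{i,l'})=\delta_{ll'}$. Interpolating in one variable after the other gives
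\[
r=\sum_{l_1,\dots,l_k}r(y_{1,l_1},\dots,y_{k,l_k})\,b_{1,l_1}\cdots b_{k,l_k}
\]
on the chart, hence on $P$. Since the eigenvectors span $R$, the map $\bigotimes R_i\to R$ is onto.

By Lemma \ref{lembasic} the differentials of the elements of $R$ generate $\Omega_P$. So those of the elements of $R_i$ generate $W_i^*$, which is the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Lemma \ref{leminvariant} there is an automorphism $u$ of $A$ such that the splitting $A=\bigoplus u(V_i)$ is $\HH$-invariant. Proposition \ref{proptensor} gives the tensor decomposition.

Conversely let $R=\bigotimes R_i$ be a tensor decomposition. Then
\begin{equation}\label{differentials}
\Omega_R=\bigoplus_i\Omega_{R_i}\otimes_{R_i}R.
\end{equation}
Restricting to the open subset $P\subset\Spec R$ and dualising, we get a $\TT$-invariant splitting $T_P=\bigoplus W_i$. The rank of $W_i$ is the transcendence degree of $R_i$, which is positive since $R_i\neq\C$.
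\end{proof}

\section{Unique factorisation}\label{secunique}

Let $R=\bigotimes_{i=1}^kR_i$ be a tensor decomposition and $A=\bigoplus V_i$ the associated splitting. Denote by $\Lambda_i\subset\Lambda$ the subgroup generated by the degrees that occur in $R_i$, and by $\rho_i\geq1$ its rank. Since $\Lambda$ is generated by very ample classes, we have $\Lambda=\sum\Lambda_i$. The torus
\[
\widehat\TT=\prod_i\Hom(\Lambda_i,\C^*)
\]
acts faithfully on $R$, so $\TT\subset\widehat\TT\subset G$.

The field $\xi_i$ belongs to $\Lie\widehat\TT$. It acts as $\xi$ on $R_i$ and as zero on the other factors. By Lemma \ref{lempositive} we have $R_i=\bigcap_{j\neq i}\ker\xi_j$. This has two consequences. First, $R_i$ is the algebra of all the functions annihilated by the $W_j$ with $j\neq i$. Second, every maximal torus containing $\widehat\TT$ preserves the $R_i$, hence the $V_i$.

Let $\fm_i\subset R_i$ be the ideal generated by the homogeneous elements of non-zero degree.

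\begin{lemma}\label{lempolynomial}
If the elements of $\fm_i$ have a common zero $p\in P$, then $R_i$ is a polynomial ring with homogeneous variables.
\end{lemma}

\begin{proof}
By \eqref{differentials} the fibre of $W_i^*$ at $p$ is $\fm_i/\fm_i^2$. Its dimension is thus the transcendence degree of $R_i$. The grading by $\xi$ is positive by Lemma \ref{lempositive}. So, by induction on the degree, homogeneous lifts of a basis of $\fm_i/\fm_i^2$ generate $R_i$. Their number being the transcendence degree, they are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunique}]
\emph{Step 1. Existence and uniqueness.} Fix a maximal torus $\HH\subset G$. By Proposition \ref{proptensor} and the discussion above, the $\HH$-invariant splittings of $A$ correspond bijectively to the $\HH$-stable tensor decompositions of $R$. A refinement of the splitting corresponds to a further decomposition of the algebras $R_i$.

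By Proposition \ref{propintegrable} an $\HH$-invariant endomorphism of $A$ preserves each direct factor of an $\HH$-invariant splitting. So the projections of any two such splittings commute, and there is a unique finest $\HH$-invariant splitting. Its direct factors $V_i$ are indecomposable, by Lemma \ref{leminvariant} applied to $V_i$. The corresponding algebras $R_i$ are then indecomposable too.

Any other decomposition of $R$ into indecomposable graded algebras is stable under some maximal torus $\HH'$. It has no refinement, so it corresponds to the finest $\HH'$-invariant splitting. Since $\HH$ and $\HH'$ are conjugate in $G$, so are the two decompositions.

\smallskip
\emph{Step 2. The direct factors of rank one.} If $R_i=\C[x]$, then $\rk V_i=1$. Conversely suppose that $R_i$ has transcendence degree one, and grade it by $\xi$. The quotient of two homogeneous elements of the same degree is algebraic over $\C$, hence constant. So the homogeneous fractions of $R_i$ span a ring $\C[x,x^{-1}]$, where $x$ has positive degree, and $R_i\subset\C[x]$. Some positive power of $x$ lies in $R_i$, so $x\in R$ because $P$ is smooth. Since $x$ is annihilated by the $W_j$ with $j\neq i$, it lies in $R_i$. Thus $R_i=\C[x]$.

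\smallskip
\emph{Step 3. The direct factors of higher rank.} Let $p\in P$ be a point above a fixed point of $\HH$ in $X$. The vectors $\xi_i(p)$ are tangent to the fibre of $\pi$, which has dimension $\rho$. They lie in the independent subspaces $W_{i,p}$, so at most $\rho$ of them are non-zero.

Suppose that $\xi_i(p)=0$, and let $r\in R_i$ be homogeneous of degree $L\neq0$. Then $\xi(L)\,r(p)=(\xi_ir)(p)=0$, so $r(p)=0$. By Lemma \ref{lempolynomial} the algebra $R_i$ is a polynomial ring. It is indecomposable, so it has only one variable.

\smallskip
\emph{Step 4. The torus action.} The torus $\widehat\TT/\TT$ acts effectively on $X$, and its dimension is $\sum\rho_i-\rho\geq k-\rho$.
\end{proof}

\begin{corollary}\label{corproduct}
Let $R=\bigotimes R_i$ be a tensor decomposition such that $\sum\rho_i=\rho$. This condition is automatic if $X$ has no non-trivial $\C^*$-action. Then $X\simeq X_1\times\dots\times X_k$, and the image of $V_i$ in $T_X$ is $p_i^*T_{X_i}$.
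\end{corollary}

\begin{proof}
The remark on $\C^*$-actions follows from Step 4 above. By hypothesis $\Lambda=\bigoplus\Lambda_i$. Choose an ample $L\in\Lambda$ whose section ring is generated in degree one, and write $L=\sum L_i$ additively, with $L_i\in\Lambda_i$. Then $H^0(X,mL)=\bigotimes_i(R_i)_{mL_i}$. So the section ring of $L$ is the Segre product of the rings $\bigoplus_m(R_i)_{mL_i}$, and these are also generated in degree one. Taking $\Proj$ gives the product structure.

The bundle $V_i$ annihilates $R_j$ for $j\neq i$, so its image lies in $p_i^*T_{X_i}$. The images span $T_X$, so we have equality.
\end{proof}

\medskip
\noindent{\bf Remark.} Let us explain how Theorem \ref{thmproduct} fits in. Suppose that $T_X=E_1\oplus E_2$ and take $\Lambda=\Pic X$. By Lemma \ref{leminvariant} an automorphism $u$ of $T_X$ makes the splitting $\HH$-invariant. It induces a decomposition $\ft=H^1(X,\Omega_X)^*=\ft_1\oplus\ft_2$, for which the class of \eqref{euler} is block diagonal. So $A=V_1\oplus V_2$, where $V_i$ is an extension of $u(E_i)$ by $\ft_i\otimes\sO_X$. This lifting is unique because $H^0(X,\Omega_X)=0$, so it is $\HH$-invariant.

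Now $\ft_1$ annihilates $R_2$ and $\ft_2$ annihilates $R_1$. Hence $\rho_1+\rho_2=\rho$, and Corollary \ref{corproduct} gives $X\simeq X_1\times X_2$ with $u(E_i)=p_i^*T_{X_i}$. Since the $X_i$ carry no holomorphic $1$-form, every automorphism of $T_X$ preserves this splitting. Thus $E_i=p_i^*T_{X_i}$.

\section{An application to jet bundles}\label{secjets}

In this section $X$ is any projective manifold and $L$ is ample. We write $A_L$ for the Atiyah bundle of $\Z L$, and $\eta\in H^0(X,A_L)$ for the vector field that acts on $H^0(X,L^{\otimes j})$ by multiplication with $j$. To prove Theorem \ref{thmjets} we restrict the splitting to a general fibre of the rational quotient map, as in \cite[\S3]{H08}, and then show that the base is a point. The following lemma is a variant of the Chern class argument in \cite{Bea00}.

\begin{lemma}\label{lemchern}
If $A_L=U_1\oplus U_2$ and $\eta$ is a section of $U_1$, then $U_2=0$.
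\end{lemma}

\begin{proof}
Set $E=U_1/\sO_X\eta$, so that $T_X=E\oplus U_2$. The extension \eqref{euler} is split over $U_2$. Hence $c_1(L)$ lies in the direct summand $H^1(X,E^*)$ of $H^1(X,\Omega_X)$. If $U_2\neq0$, the rank of $E$ is less than $\dim X$, and so $c_1(L)^{\dim X}=0$. This is impossible for an ample line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmjets}]
On $\PP^n$ the bundle $A_L\simeq\sO(1)^{\oplus(n+1)}$ is decomposable. Conversely suppose that $A_L=V_1\oplus V_2$.

\smallskip
\emph{Step 1. The rationally connected case.} Let $\Lambda$ be the saturation of $\Z L$. Then $R$ is finitely generated, and $P$ is the complement of the vertex in $\Spec R$. By Theorem \ref{thmmain} we have $R=R_1\otimes R_2$ with $R_i\neq\C$. So $P$ contains a point whose first component is the vertex of $\Spec R_1$, and a point whose second component is the vertex of $\Spec R_2$. By Lemma \ref{lempolynomial} the ring $R$ is a polynomial ring. The torus $\TT=\C^*$ acts freely on $P$, so all the variables have degree one. Thus $X\simeq\PP^n$.

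It remains to show that $X$ is rationally connected. By Lemma \ref{leminvariant} we may suppose that the splitting is invariant under a maximal torus $\HH\subset G$. Write $\eta=\eta_1+\eta_2$, and let $v$ be the image of $\eta_1$ in $H^0(X,T_X)$. At a zero of $v$ the vector $\eta$ is an eigenvector of $e_1$, so $\eta_1=0$ or $\eta_2=0$ at this point. By Lemma \ref{lemchern} it follows that $v\neq0$.

\smallskip
\emph{Step 2. Restriction to a fibre.} Let $\phi:X\dashrightarrow Y$ be the rational quotient map and let $Z$ be a very general fibre. The group $G$ is linear and connected, so its orbits are unirational and $\phi$ is $G$-invariant. In particular $v|_Z$ is a non-zero vector field on $Z$. Consider the exact sequence
\[
0\to A_{L|_Z}\to A_L|_Z\to N_{Z/X}\to0.
\]
The bundle $N_{Z/X}$ is trivial. Moreover $H^0(Z,A_{L|_Z}^*)=0$, since $H^0(Z,\Omega_Z)=0$ and $c_1(L|_Z)\neq0$. So the projections $e_i$ preserve $A_{L|_Z}$. We get a splitting of $A_{L|_Z}$, non-trivial because $v|_Z\neq0$. We also get a decomposition $N_{Z/X}=N_1\oplus N_2$, where $N_i$ is the image of $V_i|_Z$.

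The Euler field of Notation \ref{notlines} for $Z$ is a positive multiple of $\eta$. By Proposition \ref{propeuler} the field $\eta_1$ therefore acts diagonalisably on every $H^0(Z,L^{\otimes j})$, with real eigenvalues. The nilpotent part of $\eta_1\in\Lie G$ thus vanishes above $Z$. As $Z$ is very general, this nilpotent part is zero. So $\eta_1$ is semisimple and $\HH$-invariant, and $\eta_1\in\Lie\HH$.

For $j\gg0$ the eigenvalues of $\eta_1$ on $H^0(Z,L^{\otimes j})$ are not all equal, since $v|_Z\neq0$. Follow the flow of $v$ from a general point of $Z$, in positive and in negative real time. The two limits are zeros of $v$, at which $\eta_1$ is a multiple of $\eta$ by two different numbers, given by the extreme eigenvalues. Hence there are points $z_1,z_2\in Z$ with $\eta_2(z_1)=0$ and $\eta_1(z_2)=0$.

\smallskip
\emph{Step 3. The base is a point.} Let $S\subset\HH$ be the smallest subtorus whose Lie algebra contains $\eta_1$. Let $X'$ be the component through $z_1$ of its fixed locus in $X$. This is a projective manifold on which $v$ vanishes, so $\eta_2=0$ along $X'$. The invariant part of $A_L|_{X'}$ is $A_{L|_{X'}}$. Since $S$ preserves the splitting, we have
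\[
A_{L|_{X'}}=(V_1|_{X'})^S\oplus(V_2|_{X'})^S,
\]
and $\eta$ is a section of the first factor. Lemma \ref{lemchern} shows that $S$ has no non-zero invariant vector in $V_{2,z_1}$.

On the other hand $\phi$ is an $S$-invariant submersion near $Z$, so $S$ acts trivially on $N_{Z/X,z_1}$. The equivariant surjection $V_{2,z_1}\to N_{2,z_1}$ now implies $N_2=0$. The same argument at $z_2$ gives $N_1=0$. Thus $X=Z$ is rationally connected, and Step 1 applies.
\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[Bea00]{Bea00} A.~Beauville, Complex manifolds with split tangent bundle, in \emph{Complex analysis and algebraic geometry}, de Gruyter, 2000, 61--70.

\bibitem[CP02]{CP02} F.~Campana, T.~Peternell, Projective manifolds with splitting tangent bundle, I, \emph{Math. Z.} 241 (2002), 613--637.

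\bibitem[DS01]{DS01} S.~Di Rocco, A.~J.~Sommese, Line bundles for which a projectivized jet bundle is a product, \emph{Proc. Amer. Math. Soc.} 129 (2001), 1659--1663.

\bibitem[Ga79]{Ga79} S.~Gallot, \'Equations diff\'erentielles caract\'eristiques de la sph\`ere, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 235--267.

\bibitem[HM90]{HM90} H.~Hauser, G.~M\"uller, The cancellation property for direct products of analytic space germs, \emph{Math. Ann.} 286 (1990), 209--223.

\bibitem[H07]{H07} A.~H\"oring, Uniruled varieties with split tangent bundle, \emph{Math. Z.} 256 (2007), 465--479.

\bibitem[H08]{H08} A.~H\"oring, The structure of uniruled manifolds with split tangent bundle, \emph{Osaka J. Math.} 45 (2008), 1067--1084; arXiv:math/0612635.

\bibitem[H26]{H26} A.~H\"oring, Fano varieties with split tangent sheaf, arXiv:2602.15427.

\bibitem[Ja94]{Ja94} K.~Jaczewski, Generalized Euler sequence and toric varieties, in \emph{Classification of algebraic varieties (L'Aquila, 1992)}, Contemp. Math. 162 (1994), 227--247.

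\bibitem[KW15]{KW15} O.~K\k{e}dzierski, J.~A.~Wi\'sniewski, Differentials of Cox rings: Jaczewski's theorem revisited, \emph{J. Math. Soc. Japan} 67 (2015), 595--608; arXiv:1104.0685.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[OAI26a]{OAI26a} OpenAI, Universal-cover splitting for compact K\"ahler manifolds, preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAI26b} OpenAI, Integrability of split tangent bundles on rationally connected manifolds, preprint, September 2026, github.com/openai/math.

\bibitem[TZ14]{TZ14} Z.~Tian, H.~R.~Zong, One-cycles on rationally connected varieties, \emph{Compos. Math.} 150 (2014), 396--408.

\end{thebibliography}

\end{document}
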